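\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[ruled]{algorithm2e}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Pset}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\epsb}{\epsilon_b}
\newcommand{\smin}{s_{\min}}

\title{Dynamic Combinatorial Assignment in Any Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

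\begin{document}
\maketitle

\begin{abstract}
Agents arrive one at a time and must immediately receive bundles of indivisible objects, without money. Nguyen, Teytelboym and Vardi showed that an approximate competitive equilibrium from equal incomes can be implemented online when the arrival order is random, and left open whether this assumption can be relaxed. We remove it. Our mechanism holds prices fixed and uses small differences in budgets to steer consumption. On every arrival sequence, it is strategyproof up to one object and divides the agents into consecutive epochs, each of which is in approximate equilibrium at one price vector. With $m$ goods and bundles of size at most $\sigma$, the expected number of epochs is within a factor $O(\sigma m\log(2m/\sigma))$ of the number needed by a planner who knows the future and must meet a somewhat tighter clearing tolerance. For $\sigma\ge3$ this factor is optimal, even among mechanisms that use no prices and ignore fairness and incentives. No exactly strategyproof mechanism achieves any factor independent of the number of agents. When the order is random, steering gives a group-strategyproof mechanism whose sample size and market-clearing error do not grow with the number of agents, for almost all capacities.
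\end{abstract}

\section{Introduction}

Pseudomarkets are the main tool for dividing bundles of indivisible objects fairly and efficiently when money cannot be used. \citet{budish2011} proved that, whatever the preferences, there are prices and nearly equal token budgets at which markets nearly clear. The resulting \emph{approximate competitive equilibrium from equal incomes} (ACEEI) is envy-free up to one object and Pareto-efficient for the objects it assigns. Its market-clearing error does not depend on the number of agents.

An ACEEI is computed from everyone's preferences, but many agents cannot wait until everyone has arrived. \citet{ntv2023} (henceforth NTV) therefore introduced the \emph{dynamic} ACEEI (DACEEI), in which one price vector keeps the use of every good in step with the arrivals. Their mechanism learns this vector from the first agents. It relies on a uniformly random arrival order, which makes the first agents representative of the rest, and NTV name the relaxation of this assumption as a direction for further work. Each of their applications gives a reason to relax it.
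\begin{enumerate}
\item In refugee resettlement, the mix of arriving families changes with events abroad.
\item In daycare assignment, the needs of applicants vary over the year.
\item At airports, requests for slots come in waves set by timetables and the weather.
\end{enumerate}

Two obstacles appear when the order is arbitrary. First, the past no longer identifies the prices. Many price vectors may fit all arrivals so far, and the next arrivals may rule out any of them. Second, even the right prices do not determine the allocation. An equilibrium also specifies which agents get slightly larger budgets, and the right choice may depend on who comes later.

Some sequences admit no equilibrium at a single price vector, so prices must sometimes be revised. Each revision is costly, because fairness and efficiency are guaranteed only among agents who face the same prices. We call the time between revisions an \emph{epoch}, and we compare the number of epochs with the smallest number that a planner who knows the whole sequence would need. Let there be $m$ goods, let bundles contain at most $\sigma$ objects, and put
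\[
\Lambda=m\log_2(\text{number of bundles})=\Theta\bigl(\sigma m\log(2m/\sigma)\bigr).
\]
Our main result is that the cost of not knowing the future is a factor $\Theta(\Lambda)$. This factor depends neither on the number of agents nor on the number of preference types. We obtain the upper bound (Theorem~\ref{thm:main}) in two steps.

First, we use budgets as a control. Budish perturbs budgets to obtain existence, and NTV draw them at random. We choose each budget in response to the imbalances accumulated so far. If \emph{any} choice of budgets clears the markets at given prices, then our online choice clears them too, with a somewhat larger tolerance (Lemmas~\ref{lem:survive} and~\ref{lem:clear}).

Second, we use this rule to test prices. There are only $2^{O(\Lambda)}$ essentially different price vectors. Our \emph{budget-steering mechanism} (BSM) simulates the rule at all of them, follows a random one that has not yet failed, and revises prices only when that one fails. The same test implements a DACEEI, exactly as NTV define it, at all large horizons of any sequence that has a long-run equilibrium (Corollary~\ref{cor:daceei}).

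Theorem~\ref{thm:lower} gives the matching lower bound for $\sigma\ge3$. There are sequences on which one price vector suffices in hindsight, but any online mechanism that paces the use of capacity needs $\Omega(\Lambda)$ epochs merely to be Pareto-efficient within each. The incentive guarantee cannot be made exact either: a strategyproof mechanism may need a number of epochs linear in the number of agents (Proposition~\ref{prop:sp}).

Steering also helps in NTV's own model. With $n$ agents in random order, their guarantee exempts at least order $\sqrt n$ agents and allows a clearing error of at least order $\sqrt n$. Theorem~\ref{thm:random} makes both quantities independent of $n$ for almost all capacities, with exact group-strategyproofness. For these capacities, the independence of market size in Budish's theorem carries over to the online problem.

\subsection{Related literature}

We draw on three lines of work. The first concerns static pseudomarkets \citep{varian1974,hz1979,budish2011}. \citet{ntv2025} develop the equilibrium with random budgets that appears in our Lemma~\ref{lem:exist}. \citet{hsu2016} count the behaviors that prices can induce in order to show that equilibrium prices generalize from a sample. We use a count of the same kind where there is no sample.

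The second concerns markets with arriving agents. Apart from NTV, the closest papers are \citet{highsmith2026}, who re-solves a pseudomarket for unit-demand agents with a known arrival distribution, and \citet{jalota2022}, who adapt prices in Fisher markets with divisible goods and i.i.d.\ buyers. For arbitrary arrivals, \citet{kash2014} study divisible resources with Leontief preferences, and \citet{chawla2026} approximate maximin shares. We know of no earlier mechanism that maintains a competitive equilibrium for general preferences over bundles without a stochastic model of arrivals.

The third supplies our methods. The steering rule belongs to the family of approachability and max-weight rules \citep{blackwell1956,tassiulas1992}, which \citet{andrews2007} and \citet{neely2010} analyze for non-stochastic inputs. Its weights resemble those of \citet{herbster1998}, and our clearing condition is a two-sided form of the burstiness constraint of \citet{cruz1991}. Following a random survivor is the idea behind randomized marking \citep{bls1992,fiat1991}. The binary search in our lower bound is familiar from mistake bounds for threshold functions \citep{littlestone1988,maass1994}; our addition is a market that forces any efficient mechanism to make the predictions. Finally, bounded regret is known for online allocation with a cardinal objective \citep{vera2021}, and the margin in Theorem~\ref{thm:random} plays the role of the general position gap of \citet{kerimov2024} and \citet{gupta2024}. Those results start from a linear program, which our ordinal model does not provide.

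\section{Model}

We use the model of NTV. There are $m$ goods and $n$ agents, and agent $t$ arrives in period $t$. Good $j$ has capacity $c^j\in\{1,\dots,n\}$. Its \emph{supply rate} is $s^j=c^j/n$, and $\smin=\min_js^j$. Let $\X$ be the set of bundles $\x\in\{0,1\}^m$ with at most $\sigma$ objects, where $1\le\sigma\le m$, and let $\Lambda=m\log_2|\X|$. We identify bundles with sets when convenient, and $\e^j$ denotes the $j$th unit vector.

The \emph{type} of agent $t$ consists of a set $\Psi_t\subseteq\X$ of feasible bundles and a strict order $\succ_t$ on it. The empty bundle $\zero$ is feasible and is ranked last in $\Psi_t$. Infeasible bundles are worse than all feasible ones. Preferences are otherwise unrestricted.

An \emph{online mechanism} assigns a bundle $\x_t$ to agent $t$ using only the reports of agents $1,\dots,t$ and its own coin tosses. Except in Section~\ref{sec:random}, the sequence of types is arbitrary. It is fixed before the coins are tossed.

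Fix a budget tolerance $0<\epsb<1/\sigma$. At prices $\p\in\mathbb R^m_+$ and budget $b$, agent $t$ demands her best affordable bundle, $\dd_t(\p,b)$. The bundles that she can be led to choose by a permitted budget form the set
\[
D_t(\p)=\{\dd_t(\p,b):1-\epsb\le b\le1\}.
\]

We say that agent $t$ \emph{prefers $\x$ to $\y$ up to one object} if $\x\succeq_t\y$, or $\x\succeq_t\y-\e^j$ for some $j\in\y$. An allocation is \emph{envy-free up to one object} (EF1) on a set of agents if each of them prefers her bundle to that of any other up to one object. A mechanism is \emph{strategyproof} (\emph{up to one object}) if, for every outcome of the coins and all reports of the others, each agent weakly prefers (up to one object) her truthful bundle to any bundle she can obtain by misreporting. It is (weakly) \emph{group-strategyproof} if no joint misreport makes every member of a group strictly better off.

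\section{Equilibrium over epochs}

An $(\epsb,\epsilon_n,\epsilon_f)$-DACEEI in the sense of NTV has a single price vector $\p$ such that, for every $k\ge\epsilon_nn$, we have $\x_k\in D_k(\p)$ and
\[
\sum_{t\le k}x^j_t\le(1+\epsilon_f)ks^j\ \text{ for all }j,\qquad
\sum_{t\le k}x^j_t\ge(1-\epsilon_f)ks^j\ \text{ if }p^j>0 .
\]
We need a version that applies to any interval of periods.

\begin{definition}\label{def:eq}
Fix a tolerance $(\epsilon,W)$ and an interval $J$ of periods. Good $j$ is \emph{overused} on $J$ if $\sum_{t\in I}x^j_t>s^j\bigl((1+\epsilon)|I|+W\bigr)$ for some interval $I\subseteq J$. It is \emph{underused} on $J$ if $\sum_{t\in I}x^j_t<s^j\bigl((1-\epsilon)|I|-W\bigr)$ for some interval $I\subseteq J$. The allocation is an \emph{$(\epsilon,W)$-equilibrium on $J$} at prices $\p$ if
\begin{enumerate}[label=(\roman*)]
\item $\x_t\in D_t(\p)$ for every $t\in J$,
\item no good is overused on $J$, and
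\item every good that is underused on $J$ has price zero.
\end{enumerate}
\end{definition}

Thus consumption may deviate from supply by a fraction $\epsilon$ plus $W$ periods' worth of supply, and no agent is exempt. An $(\epsilon,W)$-equilibrium on $[1,n]$ is a DACEEI with $\epsilon_f=\epsilon+W/(\epsilon_nn)$. Conversely, a DACEEI with positive prices is a $(0,2\epsilon_fn)$-equilibrium on the periods after $\lceil\epsilon_nn\rceil$. For free goods our definition is stricter, since it also excludes late bursts of consumption.

\begin{definition}
The \emph{hindsight benchmark} $K(\epsilon,W)$ of an arrival sequence is the least number of intervals into which $[1,n]$ can be partitioned so that some allocation is an $(\epsilon,W)$-equilibrium on each.
\end{definition}

The benchmark chooses all prices, budgets and revision dates with full knowledge of the sequence. If $W\ge1/\smin$, a single period is in equilibrium at zero prices, so $K(\epsilon,W)$ is defined for every sequence.

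\subsection{Properties of equilibrium over epochs}

Each epoch has the usual fairness and efficiency properties. We state efficiency without reference to prices, because our lower bound will use nothing more.

\begin{definition}\label{def:eff}
An allocation of feasible bundles is \emph{$(\epsilon,W)$-efficient on $J$} if no good is overused on $J$, and the agents in $J$ have no Pareto improvement that uses only the objects they hold and extra units of goods underused on $J$.
\end{definition}

\begin{proposition}\label{prop:basic}
If $\x\in D_t(\p)$, $\y\in\X$ and $\p\cdot\y\le1$, then agent $t$ prefers $\x$ to $\y$ up to one object. An $(\epsilon,W)$-equilibrium on $J$ is EF1 and $(\epsilon,W)$-efficient on $J$.
\end{proposition}

\begin{proof}
The arguments are those of \citet{budish2011}. If $\y\neq\zero$, removing its most expensive object leaves a bundle that costs at most $1-1/\sigma<1-\epsb$. This bundle is affordable, so it is no better than $\x$. This gives the first claim and EF1. A Pareto improvement strictly raises the total cost of the bundles. It therefore needs an extra unit of a good with a positive price, and such a good is not underused.
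\end{proof}

The benchmark is small in environments far from a random order. The following example is proved in Appendix~\ref{app:conc}.

\begin{proposition}\label{prop:seasons}
Suppose that the sequence consists of $K$ seasons, each an arbitrary population in uniformly random order. An adversary then reorders each season, moving no agent by more than $\Delta$ places. For $0<\epsilon\le1/4$ and $0<\delta<1$, with probability at least $1-\delta$,
\[
K(\epsilon,W)\le K\qquad\text{for }\ W=3\Delta+\frac{\ln(2mn^2/\delta)}{\epsilon\smin}.
\]
\end{proposition}

\section{Implementation in any order}

Throughout this section, $0<\epsilon\le1/4$ and $W\ge1/\smin$. Set
\begin{equation}\label{eq:param}
\alpha=\frac{\epsilon}{4W},\qquad \bar w=\frac{10m}{\epsilon},\qquad W'=\frac{5W}{\epsilon}\ln\frac{20m}{\epsilon}.
\end{equation}
Section~\ref{sec:steer} chooses budgets for given prices, and Section~\ref{sec:bsm} chooses the prices. Sections~\ref{sec:prop} and~\ref{sec:limits} state the guarantees and their limits.

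\subsection{Steering budgets}\label{sec:steer}

Fix prices $\p$. There is a constraint $r=(j,+)$ for every good $j$, and a constraint $r=(j,-)$ for every good with $p^j>0$. Define
\[
v_{(j,\pm)}(\x)=\pm\left(\frac{x^j}{s^j}-1\right)-2\epsilon .
\]
The \emph{steering rule at $\p$} keeps a weight $w_r$ for each constraint, initially $1$. In period $t$ it selects
\begin{equation}\label{eq:rule}
\x_t\in\arg\min_{\x\in D_t(\p)}\sum_rw_rv_r(\x),
\quad\text{and then sets}\quad
w_r\leftarrow w_r\bigl(1+\alpha v_r(\x_t)\bigr)+2\alpha .
\end{equation}
Ties are broken in a fixed way. The weight of a constraint grows while that constraint is being violated. The agent receives the budget whose demand does most to relieve the heavy constraints.

The next two lemmas show that the total weight is a test of the prices. Equilibrium prices always pass the test, and prices that pass it clear the markets.

\begin{lemma}\label{lem:survive}
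Suppose that some allocation is an $(\epsilon,W)$-equilibrium on $J$ at prices $\p$. If the steering rule at $\p$ starts at the beginning of $J$, then $\sum_rw_r\le\bar w$ after every period of $J$.
\end{lemma}

\begin{lemma}\label{lem:clear}
Suppose that the steering rule at $\p$ starts at or before the beginning of $J$, and that $\sum_rw_r\le\bar w$ before every period of $J$. Then its allocation is a $(4\epsilon,W')$-equilibrium on $J$ at prices $\p$.
\end{lemma}

\subsection{The budget-steering mechanism (BSM)}\label{sec:bsm}

Call two price vectors \emph{equivalent} if they give the same sign (negative, zero or positive) to each of
\[
\p\cdot(\x-\y),\qquad \p\cdot\x-1,\qquad \p\cdot\x-(1-\epsb)\qquad(\x,\y\in\X).
\]
Let $\Pset$ contain one vector from each equivalence class. We call its elements \emph{candidates}.

\begin{lemma}\label{lem:count}
Equivalent price vectors have the same free goods and the same family of budget sets $\{\x\in\X:\p\cdot\x\le b\}$, $b\in[1-\epsb,1]$. Hence they have the same sets $D_t(\p)$. Moreover, $|\Pset|+1\le2^{3\Lambda}$.
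\end{lemma}

The BSM runs in \emph{phases}. At the start of a phase it declares all candidates live, ranks them uniformly at random, and starts a simulated steering rule at each. In every period, the highest-ranked live candidate is the \emph{leader}. The arriving agent faces the leader's prices and receives the bundle selected by the leader's simulation. All live simulations are updated with her report, each according to its own selection. A candidate whose total weight now exceeds $\bar w$ is discarded for the rest of the phase. When none is left, a new phase begins.

An \emph{epoch} of the BSM is a maximal interval within a phase that has one leader. The mechanism needs the supply rates and the tolerances, but not $n$, $K(\epsilon,W)$, or any information about future types. Appendix~\ref{app:code} gives pseudocode.

\subsection{Properties of the BSM}\label{sec:prop}

\begin{theorem}\label{thm:main}
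Let $0<\epsilon\le1/4$ and $W\ge1/\smin$, and let $W'$ be as in \eqref{eq:param}. For every arrival sequence:
\begin{enumerate}[label=(\alph*)]
\item The BSM is strategyproof up to one object.
\item For every outcome of the coins, its allocation is a $(4\epsilon,W')$-equilibrium on each epoch. In particular, it is EF1 and $(4\epsilon,W')$-efficient on each epoch.
\item The number $R$ of epochs satisfies $\E[R]\le3\Lambda\,K(\epsilon,W)$. For every $\delta\in(0,1)$, with probability at least $1-\delta$,
\[
R\le3\Lambda\,K(\epsilon,W)+\log_2(1/\delta).
\]
\end{enumerate}
\end{theorem}

Suppose that an equilibrium exists in hindsight, so $K(\epsilon,W)=1$. With bundles of bounded size, the BSM then revises prices $O(m\log m)$ times in expectation, however long the market runs. There is only one phase, so Lemma~\ref{lem:clear} gives a further guarantee: each agent receives her bundle in an equilibrium of the economy of \emph{all} agents who have arrived so far.

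Summing over epochs, the first $k$ agents use at most $s^j((1+4\epsilon)k+RW')$ units of good $j$. If capacities are hard, no good therefore sells out before period $(n-RW')/(1+4\epsilon)$.

Our guarantee for groups is weaker than that of NTV, because reports affect later prices. The proof of (a) shows that the earliest member of any group gains at most one object from a joint misreport.

The test in Section~\ref{sec:steer} also yields a statement with no epochs in it. Fix supply rates $\s$ and an infinite arrival sequence. A \emph{long-run equilibrium} consists of prices $\p$ and bundles $\x^*_t\in D_t(\p)$ whose averages $\frac1k\sum_{t\le k}\x^*_t$ converge to a vector that is at most $\s$, with equality for goods with positive prices. When all prices are positive, this says exactly that for all $\epsilon_n,\epsilon_f>0$ these bundles form a DACEEI at all large horizons.

\begin{corollary}\label{cor:daceei}
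For every $\epsilon_f\in(0,1)$ there is a deterministic online mechanism, strategyproof up to one object, with the following property. On every sequence that has a long-run equilibrium, and for every $\epsilon_n>0$, its allocation to the first $n$ agents is an $(\epsb,\epsilon_n,\epsilon_f)$-DACEEI for all sufficiently large $n$.
\end{corollary}

How large $n$ must be depends on the sequence. This dependence is unavoidable (see the end of Appendix~\ref{app:lower}).

\subsection{Optimality of the BSM}\label{sec:limits}

The lower bounds below allow the mechanism an arbitrarily large additive tolerance $W''$. They also allow the epochs, and any supporting prices, to be chosen after all agents have been served.

\begin{theorem}\label{thm:lower}
Let $m\ge5$, $3\le\sigma\le m$ and $s^j=1/m$ for all $j$. For every $W''\ge0$ there are a horizon $n$ and a distribution over arrival sequences such that:
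\begin{enumerate}[label=(\alph*)]
\item every sequence has $K(0,2m)=1$;
\item for every online mechanism, the smallest partition of $[1,n]$ into intervals on which its allocation is $(1/4,W'')$-efficient has expected size at least $1+\Lambda/360$.
\end{enumerate}
\end{theorem}

The size is taken to be infinite if there is no such partition. On these sequences, the BSM with $\epsilon=1/16$ and $W=2m$ uses at most $3\Lambda$ epochs in expectation. Its factor is thus optimal up to a constant, and would remain so if we gave up prices, fairness and incentives.

\begin{proposition}\label{prop:sp}
Let $m=3$, $\sigma=1$ and $s^j=1/3$ for all $j$. For every $W''\ge1$ and infinitely many $n$, there is a distribution over sequences with $K(0,6)=1$ on which every strategyproof online mechanism needs $\Omega(n/W'')$ intervals, in expectation, to be in $(1/12,W'')$-equilibrium on each.
\end{proposition}

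\section{Implementation in random order}\label{sec:random}

Now let an arbitrary, unknown population of $n$ agents arrive in uniformly random order, as in NTV. Here one price vector suffices, and each budget can be set before the agent reports.

Let $\bar\dd(\p,b)$ be the average demand of the population, and let $C_\p=\{\uu\in\mathbb R^m:u^j\ge0\text{ whenever }p^j=0\}$. Define the \emph{margin} of $\p$ and of the economy by
\[
\gamma(\p)=\min_{\uu\in C_\p,\ \|\uu\|_2=1}\ \max_{1-\epsb\le b\le1}\uu\cdot\bigl(\s-\bar\dd(\p,b)\bigr),
\qquad \gamma=\max_{\p\in\Pset}\gamma(\p).
\]
A positive margin means that any imbalance $\uu$ can be reduced, on average, by some permitted budget. Taking $\uu=\e^1$ shows that $\gamma\le1$. Let $\hat\dd_t$ and $\hat\gamma_t(\p)$ be the corresponding quantities for the first $t$ reports. For $0<\delta<1/3$, put
\[
\rho_t=\sqrt{\frac{m}{2t}\ln\frac{4m2^{3\Lambda}t^2}{\delta}} .
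\]

The \emph{posted-budget mechanism} (PBM) has two stages.
\begin{enumerate}
\item It serves agents by serial dictatorship up to and including the first period $T$ with $\max_{\p\in\Pset}\hat\gamma_T(\p)\ge5\rho_T$. These agents are the \emph{sample}. It then fixes a maximizer $\p$ and sets $\q_T=\zero$. (If there is no such period, put $T=n$ and $\p=\zero$.)
\item In each period $t>T$, it posts a budget $b_t\in[1-\epsb,1]$ that minimizes $\q_{t-1}\cdot\hat\dd_T(\p,b)$, and the agent takes $\x_t=\dd_t(\p,b_t)$. It obtains $\q_t$ from $\q_{t-1}+\x_t-\s$ by raising any negative coordinate of a free good to zero.
\end{enumerate}
The \emph{clearing error in period $k$} is the largest amount by which $\sum_{t\le k}x^j_t$ exceeds $ks^j$ for some good, or falls short of it for a good with a positive price.

\begin{theorem}\label{thm:random}
Let any population of $n$ agents arrive in uniformly random order.
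\begin{enumerate}[label=(\alph*)]
\item The PBM is group-strategyproof. Its allocation to the agents outside the sample is EF1, and is Pareto-efficient for the objects they hold.
\item If $\gamma>0$, there is $T^*=O\bigl(m\gamma^{-2}(\Lambda+\log\frac1{\gamma\delta})\bigr)$ with the following property. For each period $k$, with probability at least $1-3\delta$, the sample has at most $T^*$ agents and the clearing error in period $k$ is at most
\[
2T^*+\frac{4m}{\gamma}\ln\frac4\delta .
\]
With $\ln(4n/\delta)$ in place of $\ln(4/\delta)$, this holds for all periods simultaneously.
\item For every $\gamma_0>0$, the fraction of capacity vectors in $\{1,\dots,n\}^m$ for which $\gamma<\gamma_0$ is at most $2m2^{3\Lambda}(\gamma_0\sqrt m+1/n)$.
\end{enumerate}
\end{theorem}

Fix $m$, $\delta$ and $\eta>0$. For every large population and all but a fraction $\eta$ of capacity vectors, the sample size and the final clearing error are therefore bounded by a constant that depends only on $m$, $\delta$ and $\eta$. This constant can be exponential in $\Lambda$, although (b) is polynomial in $m$ and $1/\gamma$.

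Some capacities must be excluded. Suppose that there is one good with capacity $n/2$, that half of the agents want it, and that the others want nothing. With probability bounded away from zero, the number of interested arrivals is $\sqrt n$ below its mean in period $n/3$ and $\sqrt n$ above it in period $2n/3$. A positive price then gives an error of order $\sqrt n$ at the first date. A zero price gives one at the second, unless order $\sqrt n$ agents are exempt.

\section{Conclusion}

Dynamic pseudomarkets do not need random arrivals. A designer who treats small budget differences as a control can match a planner with perfect foresight, at the cost of a wider tolerance and a factor $\Theta(\Lambda)$ in the number of price vectors used. Under random arrivals, the same idea keeps the clearing error from growing with the market.

Several questions remain. Both mechanisms enumerate $2^{O(\Lambda)}$ candidates. Finding even a static ACEEI is PPAD-hard \citep{othman2016}, but it would be useful to replace the enumeration by a few calls to an equilibrium solver. We have not determined whether the factor $W'/W=O(\epsilon^{-1}\log(m/\epsilon))$ is optimal. Nor do we know the optimal number of revisions when arrivals can react to past prices.

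\newpage
\appendix
\begin{center}{\bf\huge APPENDIX}\end{center}

\section{Two lemmas on prices}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
The sign of $\p\cdot(\e^j-\zero)$ tells whether good $j$ is free. The budget sets are $\{\y:\p\cdot\y\le1-\epsb\}$ and the sets $\{\y:\p\cdot\y\le\p\cdot\x\}$ for $1-\epsb\le\p\cdot\x\le1$. The signs determine all of these.

Let $f(H,m)$ be the largest number of sign patterns of $H$ affine functions on $\mathbb R^m$. A new hyperplane splits a face into at most three, and splits only faces that it meets. Hence $f(H,m)\le f(H-1,m)+2f(H-1,m-1)$, and by induction $f(H,m)\le(2H+1)^m$. With $X=|\X|\ge2$, we need $H=\binom X2+2(X-1)$ functions, and $2H+1\le2X^2-1$. So $|\Pset|+1\le(2X^2)^m\le X^{3m}=2^{3\Lambda}$.
\end{proof}

The next lemma is the existence theorem of \citet{ntv2025} for uniform budgets. We include the short proof.

\begin{lemma}\label{lem:exist}
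Fix a distribution of types and $\s\in(0,1]^m$. Let $\bar\dd(\p)$ be the expected demand of a random type with an independent budget uniform on $[1-\epsb,1]$. There is $\p$ such that $\bar d^j(\p)\le s^j$ for all $j$, with equality if $p^j>0$.
\end{lemma}

\begin{proof}
At any $\p$, the budget set is locally constant in the prices for all but finitely many $b$. So $\bar\dd$ is continuous. By Brouwer's theorem, the map that sends $\p$ to the projection of $\p+\bar\dd(\p)-\s$ onto $[0,2]^m$ has a fixed point. It cannot have $p^j=2$, because then $\bar d^j(\p)=0<s^j$. The cases $p^j=0$ and $0<p^j<2$ give the claim.
\end{proof}

\section{Concentration inequalities}\label{app:conc}

\begin{lemma}[\citealp{hoeffding1963}, Theorems 1 and 4]\label{lem:hoef}
Let $S$ and $S'$ be the sums of $k$ draws from a finite list of real numbers, without and with replacement respectively. Then $\E f(S)\le\E f(S')$ for every continuous convex $f$. If the numbers lie in $[0,1]$ and have mean $\mu$, then $\Pr[|S/k-\mu|>a]\le2e^{-2ka^2}$.
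\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:seasons}]
In each season, use the prices that Lemma~\ref{lem:exist} gives for its population, and give the agents independent uniform budgets. Fix a good $j$ and an interval of $k$ periods within a season, before the reordering. Let $S$ be the consumption of $j$ in this interval, and let $\phi_i$ be the expectation of $e^{\theta x^j_i}$ over the budget of agent $i$. Lemma~\ref{lem:hoef}, applied to the numbers $\ln\phi_i$ with $f=\exp$, gives
\[
\E e^{\theta S}\le\bigl(1+\bar d^j(\p)(e^\theta-1)\bigr)^k\le\exp\bigl(k\bar d^j(\p)(e^\theta-1)\bigr).
\]
Put $W_0=W-3\Delta$. Take $\theta=\pm\epsilon$ and use $e^{\pm\epsilon}-1\le\pm\epsilon+\epsilon^2$. By Markov's inequality, the event $S>s^j((1+\epsilon)k+W_0)$ has probability at most $e^{-\epsilon s^jW_0}\le\delta/(2mn^2)$. If $p^j>0$, so does the event $S<s^j((1-\epsilon)k-W_0)$. Thus, with probability at least $1-\delta$, every season is in $(\epsilon,W_0)$-equilibrium.

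Let each agent keep her bundle after the reordering. The agents of a new interval of length $k$ lie within an old interval of length at most $k+2\Delta$, and include an old interval of length at least $k-2\Delta$. So the additive tolerance grows by at most $2(1+\epsilon)\Delta\le3\Delta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Write $w_r(t)$ for the weight after period $t$. Since $W\ge1/s^j\ge1$ and $\epsilon\le1/4$,
\begin{equation}\label{eq:range}
-\tfrac32\le v_{(j,+)}\le W,\qquad -W\le v_{(j,-)}\le1,\qquad |\alpha v_r|\le\tfrac\epsilon2\le\tfrac18 .
\end{equation}
In particular, the weights remain positive.

\subsection{Step 1: Equilibrium prices are never discarded}

\begin{proof}[Proof of Lemma~\ref{lem:survive}]
Number the periods of $J$ from $1$, and let $(\x^*_t)$ be the equilibrium allocation. Define its backlogs by $Q_r(0)=0$ and
\[
Q_r(t)=\max\{0,\ Q_r(t-1)+v_r(\x^*_t)+\epsilon\}.
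\]
Then $Q_r(t)$ is the largest sum of $v_r(\x^*_i)+\epsilon$ over a possibly empty interval ending at $t$. By Definition~\ref{def:eq}, $0\le Q_r(t)\le W$. Put
\[
a_{(j,+)}(t)=-Q_{(j,+)}(t),\qquad a_{(j,-)}(t)=W-Q_{(j,-)}(t).
\]
The recursion for $Q_r$ and the bounds \eqref{eq:range} give, for every $r$ and every bundle $\x$,
\begin{equation}\label{eq:a}
v_r(\x^*_t)\le a_r(t-1)-a_r(t)-\epsilon,\qquad a_r(t)v_r(\x)\le2W,\qquad|\alpha a_r(t)|\le\tfrac1{16}.
\end{equation}
Consider the potential $\Phi_t=\sum_rw_r(t)(1+\alpha a_r(t))$. Writing $w_r$ for $w_r(t-1)$, the update \eqref{eq:rule} gives
\[
\Phi_t=\sum_rw_r(1+\alpha a_r(t))+\alpha\sum_rw_rv_r(\x_t)+\alpha^2\sum_rw_ra_r(t)v_r(\x_t)+2\alpha\sum_r(1+\alpha a_r(t)).
\]
Since $\x^*_t\in D_t(\p)$, the choice of $\x_t$ ensures that $\sum_rw_rv_r(\x_t)\le\sum_rw_rv_r(\x^*_t)$. By \eqref{eq:a}, the first two terms therefore add up to at most $\Phi_{t-1}-\alpha\epsilon\sum_rw_r$. The third is at most $2W\alpha^2\sum_rw_r=\frac{\alpha\epsilon}2\sum_rw_r$. There are at most $2m$ constraints, so the fourth is at most $\frac{17}4\alpha m$. Using $\sum_rw_r\ge\frac{16}{17}\Phi_{t-1}$, we get
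\[
\Phi_t\le\left(1-\frac{8\alpha\epsilon}{17}\right)\Phi_{t-1}+\frac{17}4\alpha m .
\]
As $\Phi_0\le\frac{17}8m$, induction yields $\Phi_t\le\frac{289m}{32\epsilon}$. Hence $\sum_rw_r(t)\le\frac{16}{15}\Phi_t<\bar w$.
\end{proof}

\subsection{Step 2: Live prices clear the markets}

\begin{proof}[Proof of Lemma~\ref{lem:clear}]
Part (i) of Definition~\ref{def:eq} holds by construction. Fix a constraint $r$ and an interval $I\subseteq J$ with last period $t$. Write $v_i=v_r(\x_i)$ and $G=\sum_{i\in I}v_i$. Parts (ii) and (iii) with tolerance $(4\epsilon,W')$ amount to the inequalities $G\le2\epsilon|I|+W'$, so we may assume $G\ge0$.

We first show that
\begin{equation}\label{eq:prod}
\prod_{i\in I}(1+\alpha v_i)\le w_r(t)+1 .
\end{equation}
If $r=(j,+)$, then $v_r\ge-2$, so by induction the weight is always at least $1$. Also $w_r(i)\ge w_r(i-1)(1+\alpha v_i)$, and \eqref{eq:prod} follows. If $r=(j,-)$, then $v_i\le1$, so $w_r(i)+1\ge(w_r(i-1)+1)(1+\alpha v_i)$, and \eqref{eq:prod} follows again.

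By hypothesis, $w_r(t)+1\le\frac98\bar w+2\alpha+1\le2\bar w$. For $|u|\le\epsilon/2$ we have $\ln(1+u)\ge u-u^2\ge u-\frac\epsilon2|u|$. Taking logarithms in \eqref{eq:prod} gives
\[
G-\frac\epsilon2\sum_{i\in I}|v_i|\le\frac{\ln(2\bar w)}{\alpha}.
\]
By \eqref{eq:range}, $|v_i|\le v_i+3$ if $r=(j,+)$, and $|v_i|\le2-v_i$ if $r=(j,-)$. As $G\ge0$, in both cases $\sum_{i\in I}|v_i|\le G+3|I|$. Since $1-\epsilon/2\ge7/8$,
\[
G\le\frac87\left(\frac{3\epsilon}2|I|+\frac{4W}{\epsilon}\ln\frac{20m}\epsilon\right)\le2\epsilon|I|+W' .\qedhere
\]
\end{proof}

\subsection{Step 3: Counting the epochs}

\begin{lemma}\label{lem:epochs}
For every arrival sequence, $\E[2^R]\le(|\Pset|+1)^{K(\epsilon,W)}$.
\end{lemma}

\begin{proof}
The simulations do not depend on the rankings. So the sequence alone determines the phases and the period in which each candidate is discarded.

Fix a hindsight partition into $K=K(\epsilon,W)$ intervals. By Lemma~\ref{lem:count}, we may take its price vectors to be candidates. Suppose that a phase lies within one of these intervals. The hindsight allocation is then an $(\epsilon,W)$-equilibrium on the phase, and by Lemma~\ref{lem:survive} its price vector is not discarded. Hence every phase in which all candidates are discarded contains two consecutive periods from different hindsight intervals. There are at most $K-1$ such phases, and so at most $K$ phases in all.

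Within a phase, order the candidates by how long they stay live, breaking ties in a fixed way. A candidate becomes the leader only if it outlasts all higher-ranked candidates, and it leads for at most one epoch. So the number of epochs in the phase is at most the number of left-to-right maxima of a uniformly random permutation of $|\Pset|$ elements. The $i$th position is such a maximum with probability $1/i$, and these events are independent. Two raised to the number of maxima therefore has expectation $\prod_{i\le|\Pset|}(1+1/i)=|\Pset|+1$. The rankings of different phases are independent, which gives the claim.
\end{proof}

\subsection{Step 4: Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The leader $\p$ in period $t$ depends only on earlier reports and the coins. A truthful report gives agent $t$ a bundle in $D_t(\p)$, and any report gives her a bundle that costs at most $1$. Part (a) follows from Proposition~\ref{prop:basic}. The leader's total weight is at most $\bar w$ before every period of its epoch, so (b) follows from Lemma~\ref{lem:clear} and Proposition~\ref{prop:basic}. Lemmas~\ref{lem:count} and~\ref{lem:epochs} give $\E[2^R]\le2^{3\Lambda K(\epsilon,W)}$. Part (c) follows from the inequalities of Jensen and Markov.
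\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:daceei}]
Put $\epsilon=\epsilon_f/8$ and $\kappa=5\epsilon^{-1}\ln(20m/\epsilon)$, and arrange the candidates in a cycle. On each block $J_i=[2^i,2^{i+1})$, run the steering rule at the current candidate, with fresh weights and $W_i=\max\{1/\smin,\ \epsilon2^i/\kappa\}$. If the total weight ever exceeds $\bar w$, move to the next candidate when the block ends. Prices depend only on earlier reports, so the mechanism is strategyproof up to one object.

The partial sums of a long-run equilibrium are within $o(k)$ of $k$ times their limiting average. So for all large $i$ it is an $(\epsilon,W_i)$-equilibrium on $J_i$. By Lemma~\ref{lem:survive}, from some block on the mechanism cannot move past the candidate equivalent to its prices. It therefore moves only finitely often.

From some block on, then, the prices are constant and the total weight stays at most $\bar w$. By Lemma~\ref{lem:clear}, the allocation is a $(4\epsilon,\epsilon2^i)$-equilibrium on $J_i$ at these prices for all large $i$. Sum over the blocks up to period $k$. The consumption of good $j$ is at most $(1+6\epsilon)ks^j+O(1)$, and it is at least $(1-6\epsilon)ks^j-O(1)$ if its price is positive. As $6\epsilon<\epsilon_f$, the conditions of a DACEEI hold for all large $k$.
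\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

The sequence consists of stages. The first half of a stage forces the mechanism to guess which of two bundles is more expensive. The second half reveals the answer, and a wrong guess creates a Pareto improvement.

\subsection{Step 1: The arrival sequence}

There are three special goods $f,f',g$, together with $m_1=\lfloor(m-3)/2\rfloor$ \emph{hidden} goods and $m_2=\lceil(m-3)/2\rceil$ \emph{ruler} goods. We first define hindsight prices, writing $p(S)$ for the price of a set $S$. Let $p(f)=p(f')=1-\epsb$ and $p(g)=\lambda$. The $i$th ruler good has price $2^{i+1}\lambda$, for $i=1,\dots,m_2$.

List the sets of at most $\sigma-2$ ruler goods as $S_0,\dots,S_{Y-1}$ in increasing order of price. Their prices are distinct multiples of $4\lambda$. Let $\ell=\lfloor\log_2Y\rfloor$. For each hidden good $h$, draw $k_h$ independently and uniformly from $\{0,\dots,2^\ell-1\}$, and set $p(h)=p(S_{k_h})+2\lambda$. Choose $\lambda>0$ so small that the goods other than $f$ and $f'$ always cost at most $\epsb$ in total.

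For each hidden good $h$ in turn, find $k_h$ by bisection, using $\ell$ questions of the form ``is $k_h<k$?''. Each answer is a fair coin independent of all earlier answers. To such a question we attach the disjoint bundles
\[
U=\{f,h\},\qquad V=\{f'\}\cup S_k .
\]
Write $U+g$ for $U\cup\{g\}$. If the answer is yes, then $p(V)>p(U+g)$. If it is no, then $p(U)>p(V+g)$. The four bundles $U$, $V$, $U+g$ and $V+g$ have size at most $\sigma$ and price in $[1-\epsb,1]$.

Fix an integer $L>12W''/m$. Each question gives one \emph{stage}, made of $L$ question rounds followed by $L$ answer rounds. A round has $m$ agents. Two are \emph{main} agents. For each good outside $U\cup V\cup\{g\}$ there is one agent whose only nonempty feasible bundle is that good. The remaining agents can only consume $\zero$. The nonempty feasible bundles of the main agents in a question round are
\[
\mathsf A:\ U+g\succ V+g\succ U\succ V,\qquad\qquad \mathsf B:\ V+g\succ U+g\succ V\succ U .
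\]
If the answer is yes, the main agents in an answer round are
\[
\mathsf C:\ V\succ U+g,\qquad\qquad \mathsf D:\ V .
\]
If it is no, exchange $U$ and $V$ in the types $\mathsf C$ and $\mathsf D$.

There are $m_1\ell$ stages, and $m_1\ge m/6$. Since $m_2\ge m/5$, the goods can be split into five groups of size at most $m_2$. Since $\sigma\le3(\sigma-2)$, a bundle meets each group in a union of three sets of size at most $\sigma-2$. So $|\X|\le Y^{15}$. As $Y\ge2$, we have $\ell\ge\frac12\log_2Y$. The number of stages is therefore at least $\Lambda/180$.

\subsection{Step 2: One price vector suffices in hindsight}

Consider a stage whose answer is yes; the other case is symmetric. Give $\mathsf A$ the budget $p(U)$, give $\mathsf C$ the budget $p(U+g)$, and give everyone else the budget $1$. Then $\mathsf A$ demands $U$, $\mathsf B$ demands $V+g$, $\mathsf C$ demands $U+g$, and $\mathsf D$ demands $V$. Every single good is affordable at budget $1$. So each round uses exactly one unit of each good. On any interval $I$, the consumption of each good is then within $2$ of $|I|/m$. This proves (a).

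\subsection{Step 3: Each stage is split with probability at least one half}

Suppose that a stage lies in an interval $J$ on which the allocation is $(1/4,W'')$-efficient. In each half of the stage, the supply of a good is $L$ and the tolerance is $L/4+W''/m<L/3$. So each half uses fewer than $4L/3$ units of $g$, and a good of which some half uses at most $2L/3$ units is underused on $J$. Within the stage, only main agents can consume goods in $U\cup V\cup\{g\}$. Consider the bundles of the $2L$ main agents of the question rounds.

\emph{Case 1: one of them holds exactly $V$.} Whether her type is $\mathsf A$ or $\mathsf B$, she prefers $U+g$. Suppose that the answer is yes. If an agent of type $\mathsf C$ in this stage holds $U+g$, both gain by swapping. Otherwise the answer rounds use none of the goods in $U+g$. These goods are then underused, and she can be given $U+g$ at no one's expense. Both possibilities contradict efficiency, so the answer must be no.

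\emph{Case 2: none holds exactly $V$, but one holds exactly $U$.} By symmetry, the answer must be yes.

\emph{Case 3: none holds exactly $U$ or exactly $V$.} Every nonempty bundle they hold contains $g$, so fewer than $4L/3$ of them hold anything. One of the bundles $U+g$ and $V+g$, say $U+g$, is held by fewer than $2L/3$ of them. All goods in $U$ are then underused, and $U$ can be given to a main agent who holds nothing. This contradicts efficiency.

The case is determined by the end of the question rounds, and the answer is independent of everything the mechanism has seen by then. So with probability at least $1/2$, the stage lies in no efficient interval. Each such stage contains two consecutive periods from different intervals of any efficient partition. The stages are disjoint, so the smallest partition has expected size at least $1+\Lambda/360$. This proves (b). \qed

\medskip
A single stage also shows that Corollary~\ref{cor:daceei} cannot hold uniformly over sequences. Let $n=2Lm$ and $\epsilon_n=\epsilon_f=1/100$, with $L$ a large multiple of $50$. The hindsight allocation is a DACEEI, and repeating the answer rounds forever gives a long-run equilibrium. Suppose that the mechanism produces a DACEEI, and repeat the three cases for the main agents outside the first $L/50$ rounds. The question rounds use at most $1.01L$ units of any good. So the goods called underused above are used at most $1.01L$ times by period $n$ in Cases 1 and 2, and at most $0.55L$ times by period $n/2$ in Case 3. They must be free, and the same contradictions follow. No online mechanism therefore produces a DACEEI with probability above $1/2$.

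\section{Proof of Proposition~\ref{prop:sp}}

Call the goods $g,a,b$. Type $\mathsf A$ has preferences $g\succ a\succ\zero$, and type $\mathsf B$ has $g\succ b\succ\zero$. Let $L=\lfloor4W''\rfloor+1$, and let $n$ be a multiple of $6L$. The sequence consists of blocks of $L$ rounds. In each round, one $\mathsf A$ and one $\mathsf B$ arrive in an independent, uniformly random order. They are followed by an agent who wants only $a$ in odd blocks and only $b$ in even blocks.

In hindsight, let $g$ cost $1$ and let $a$ and $b$ be free. Give the budget $1$ to $\mathsf A$ in odd blocks and to $\mathsf B$ in even blocks, and give $1-\epsb$ to everyone else. Every round uses one unit of each good, so $K(0,6)=1$.

Now fix a strategyproof mechanism and its coins. Both types rank $g$ first. Given the earlier reports, whether the first agent of a round receives $g$ therefore does not depend on which of the two types she has. Call a round of an odd block \emph{wrong} if its first agent is an $\mathsf A$ who does not receive $g$, or a $\mathsf B$ who does. In even blocks, exchange the types in this definition. Given the past, each round is wrong with probability $1/2$.

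Suppose that at least half the rounds of an odd block are wrong, and that the block lies in an interval in $(1/12,W'')$-equilibrium. The supply of each good in the block is $L$, and the tolerance is $\tau=L/12+W''/3<L/6$. Let $n_A$ count the $\mathsf A$ agents of the block without $g$, and let $n_B$ count the $\mathsf B$ agents with $g$. Then $n_A+n_B\ge L/2$, and the block uses $L-n_A+n_B$ units of $g$.

As $g$ is not overused, $n_B-n_A\le\tau$, and so $n_A>\tau$. In particular, $g$ has a positive price. It is thus not underused, so $n_A-n_B\le\tau$ and $n_B>\tau$. The block uses at most $L-n_B$ units of $b$, so $b$ must be free. If $a$ were free, the block would use $L+n_A$ units of it, which is too many. Hence $p^a>0=p^b$.

By symmetry, an even block with at least half its rounds wrong forces $p^b>0=p^a$. Split the blocks into $n/(6L)$ consecutive pairs. With probability at least $1/4$, both blocks of a pair have at least half their rounds wrong, and then the pair cannot lie in one interval. The expected number of intervals is at least $n/(24L)$. \qed

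\section{Proof of Theorem~\ref{thm:random}}

Every agent receives her reported best bundle from a menu that depends only on earlier reports. So the earliest member of a group cannot gain from any joint misreport. The agents outside the sample face common prices and budgets in $[1-\epsb,1]$, so the argument of Proposition~\ref{prop:basic} gives the rest of (a). Below, $\|\cdot\|$ is the Euclidean norm.

\subsection{Step 1: The sample is short}

The sequence $\rho_t$ is decreasing. Let $T^*$ be the least $t$ with $\rho_t\le\gamma/6$. It has the order stated in the theorem. If $n\le T^*$, part (b) is trivial, so assume $n>T^*$.

Demand depends only on the budget set. The budget set at $(\p,b)$ equals that at $(\p/b,1)$, so there are at most $|\Pset|\le2^{3\Lambda}$ budget sets. Call a set of $i$ agents \emph{representative} if it is empty, or if its average demand from every budget set is within distance $\rho_i$ of the population's. Apply Lemma~\ref{lem:hoef} with $a=\rho_i/\sqrt m$ to each good and each budget set. A uniformly random set of $i\ge1$ agents then fails to be representative with probability at most $\delta/(2i^2)$.

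Let $\mathcal G_t$ be the event that, for every $i\le t$, both the first $i$ agents and the last $n-i$ agents are representative. For a fixed population, the first $t$ arrivals determine $\mathcal G_t$. These events decrease with $t$, and $\Pr[\mathcal G_n]\ge1-2\delta$.

When the first $t$ agents are representative, $|\hat\gamma_t(\p)-\gamma(\p)|\le\rho_t$ for all $\p$. On $\mathcal G_{T^*}$ we thus have $\max_\p\hat\gamma_{T^*}(\p)\ge\gamma-\rho_{T^*}\ge5\rho_{T^*}$, and so $T\le T^*$. Let $\hat\gamma$ be the estimated margin of the chosen prices. If the sample is representative, then $\hat\gamma\ge\gamma-\rho_T$ and $\rho_T\le\hat\gamma/5$. Hence $\hat\gamma\ge5\gamma/6$ and
\begin{equation}\label{eq:margin}
\hat\gamma-\rho_T\ge2\gamma/3 .
\end{equation}

\subsection{Step 2: The imbalance stays bounded}

We use an exponential drift argument in the manner of \citet{hajek1982}. Set $\q_t=\zero$ for $t\le T$. Fix $t\le n-T^*$, and condition on a history of $t-1$ arrivals for which $\mathcal G_{t-1}$ holds and $T<t$. Write $\q=\q_{t-1}$, which lies in $C_\p$. By the choice of $b_t$,
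\[
\q\cdot\bigl(\hat\dd_T(\p,b_t)-\s\bigr)\le-\hat\gamma\|\q\| .
\]
The conditional mean of $\x_t$ is the average demand of the last $n-t+1$ agents. It lies within $\rho_{n-t+1}+\rho_T\le\gamma/6+\rho_T$ of $\hat\dd_T(\p,b_t)$. By \eqref{eq:margin},
\[
\E[\q\cdot(\x_t-\s)]\le-\frac\gamma2\|\q\| .
\]
Let $\theta=\gamma/(4m)$ and $F(\q)=\cosh(\theta\|\q\|)$. The Hessian of $F$ has norm at most $\theta^2F$. Since $\|\x_t-\s\|\le\sqrt m$, the value of $F$ on the segment from $\q$ to $\q+\x_t-\s$ is at most $e^{\theta\sqrt m}F(\q)\le2F(\q)$. Raising negative coordinates to zero does not increase $F$. Taylor's theorem and $\sinh\ge\cosh-1$ now give
\[
\E[F(\q_t)]\le F(\q)-\frac{\theta\gamma}2\sinh(\theta\|\q\|)+\theta^2mF(\q)\le\left(1-\frac{\theta\gamma}4\right)F(\q)+\frac{\theta\gamma}2 .
\]
The final bound also holds on histories with $T\ge t$, where $F(\q_t)=F(\q)=1$. Because $\mathcal G_t\subseteq\mathcal G_{t-1}$, induction yields $\E[F(\q_t)\mathbf 1_{\mathcal G_t}]\le2$ for all $t\le n-T^*$. By Markov's inequality,
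\begin{equation}\label{eq:tail}
\Pr\bigl[\|\q_t\|>a\text{ and }\mathcal G_n\bigr]\le4e^{-\theta a}.
\end{equation}

Given $k$, let $t=\min\{k,n-T^*\}$. The excess consumption of good $j$ in periods $T+1,\dots,t$ equals $q^j_t$ if $p^j>0$, and is at most $q^j_t$ otherwise. On $\mathcal G_n$, at most $2T^*$ of the first $k$ periods lie outside this range, and each changes the excess by at most $1$. So the clearing error in period $k$ is at most $2T^*+\|\q_t\|$. Taking $a=\theta^{-1}\ln(4/\delta)$ in \eqref{eq:tail} proves the first claim of (b). Taking $a=\theta^{-1}\ln(4n/\delta)$ and a union bound over $t$ proves the second.

\subsection{Step 3: Almost all capacities have a margin}

For each candidate $\p$, define the closed convex set
\[
Z_\p=\operatorname{conv}\{\bar\dd(\p,b):1-\epsb\le b\le1\}+\operatorname{cone}\{\e^j:p^j=0\}.
\]
These sets do not depend on the capacities. By Lemmas~\ref{lem:count} and~\ref{lem:exist}, they cover $(0,1]^m$.

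Suppose that $Z_\p$ contains the $2m$ points $\s\pm\gamma_0\sqrt m\,\e^j$. It then contains the ball of radius $\gamma_0$ around $\s$. For every unit vector $\uu\in C_\p$, the point $\s-\gamma_0\uu$ lies in $Z_\p$, and so $\uu\cdot\s-\gamma_0\ge\min_b\uu\cdot\bar\dd(\p,b)$. Hence $\gamma(\p)\ge\gamma_0$.

So if $\gamma<\gamma_0$, there are a candidate $\p$, a good $j$ and a sign such that $\s\in Z_\p$ but $\s\pm\gamma_0\sqrt m\,\e^j\notin Z_\p$. Fix these three choices. On each line parallel to $\e^j$, convexity confines such $\s$ to a segment of length $\gamma_0\sqrt m$. This segment accounts for at most $n\gamma_0\sqrt m+1$ of the $n$ values of $c^j$. Summing over the $2m|\Pset|$ choices proves (c). \qed

\section{Pseudocode for the BSM}\label{app:code}

\begin{algorithm}[H]
\SetAlgoNoLine
\KwIn{Supply rates $\s$, bundle size $\sigma$, tolerances $\epsb,\epsilon,W$; agents arrive online.}
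\KwOut{Prices $\p_t$, a budget $b_t$ and a bundle $\x_t$ for each agent $t$.}
Set $\alpha=\epsilon/(4W)$, $\bar w=10m/\epsilon$ and $\mathcal L=\emptyset$\;
\For{each agent $t=1,2,\dots$}{
 \If{$\mathcal L=\emptyset$}{
  Set $\mathcal L=\Pset$, reset all weights to $1$, and rank $\Pset$ uniformly at random\;}
 Announce the highest-ranked $\p_t\in\mathcal L$\;
 Receive the report of agent $t$\;
 \For{each $\p\in\mathcal L$}{
  Select $\x_t(\p)\in D_t(\p)$ and update the weights of $\p$ by \eqref{eq:rule}\;}
 Assign $\x_t=\x_t(\p_t)$ with budget $b_t=\max\{1-\epsb,\ \p_t\cdot\x_t\}$\;
 Remove from $\mathcal L$ every candidate whose total weight exceeds $\bar w$\;}
\caption{BSM}
\end{algorithm}

\end{document}
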